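\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\open}{open}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
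\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\EG}{\underline{E}G}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\title[Integral permutation modules for infinite groups]{The Balmer spectrum of integral permutation modules for infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a discrete group with bounded torsion and a finite-dimensional classifying space for proper actions, for instance a group of finite virtual cohomological dimension. Over an arbitrary commutative ring, we compute the Balmer spectrum of the bounded dualizable objects in the derived category of permutation modules of $G$. It is the projective spectrum of a twisted cohomology ring, and hence a Dirac scheme. The same holds for reductive $p$-adic groups when $p$ is invertible in the ground ring. We list the points and decide exactly when they all come from finite subgroups. This extends theorems of Dubey--G\'omez and G\'omez--Miller from finite to infinite groups.
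\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group and $R$ a commutative ring. For finite $G$, the small derived category of permutation modules $\K(G;R)$ is obtained from bounded complexes of finitely generated permutation $RG$--modules by passing to homotopy classes and splitting idempotents. Balmer and Gallauer \cite{BG25} computed its spectrum over a field.

Dubey and G\'omez took up the case of a Noetherian ring. For a $p$-group, they showed that the spectrum is the disjoint union of the spectra over the residue fields \cite[Theorem 1.1]{DG25}. For an elementary abelian $p$-group, with $p$ zero or a non-zero-divisor in $R$, they embedded it as an open subset in the homogeneous spectrum of a twisted cohomology ring and proved that it is a Dirac scheme \cite[Theorem 1.6]{DG25}. After work of Miller on $p$-groups over fields \cite{Mil25}, G\'omez and Miller \cite[Theorem A]{GM26} extended the latter result to all finite groups and all commutative rings. They use a single twist and identify the spectrum with a $\Proj$.

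Our aim is to remove the assumption that $G$ is finite. G\'omez and Pol \cite{GP26} introduced a derived category of permutation modules for infinite discrete groups and expressed it as a limit over finite subgroups. Its dualizable part is the limit $\hK(G;R)$ of the corresponding small categories. This limit makes sense for any locally profinite group, using compact open subgroups, and we work in that generality.

As in \cite{GM26}, call a finite subgroup \emph{singular} if it is trivial or its order is a power of a prime that is not invertible in $R$. We write $\K(G;R)\subseteq\hK(G;R)$ for the objects whose restrictions to singular subgroups have uniformly bounded size; see Definition \ref{def:K}. If the singular subgroups fall into finitely many conjugacy classes, then $\K(G;R)=\hK(G;R)$. Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] The classifying space for proper actions $\EG$ has a finite-dimensional model.
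\item[(H2)] The singular subgroups of $G$ have bounded order.
\item[(H3)] Some compact open subgroup of $G$ has a pro-order involving only primes that are invertible in $R$.
\end{enumerate}
Condition (H3) is automatic for discrete groups. All three conditions hold, for every $R$, when $G$ has finite virtual cohomological dimension \cite[Section VIII.11]{Bro82} or is hyperbolic. They also hold for reductive $p$-adic groups when $p\in R^\times$. Models for $\EG$ in the last two cases can be found in \cite{Luc05}.

\subsection*{The spectrum as a set}
Let $\cC$ be a set of representatives for the isomorphism types of singular subgroups. For $\Gamma\in\cC$, let $I_\Gamma$ be the set of $G$-conjugacy classes of injective homomorphisms $\Gamma\to G$, and let $R^{I_\Gamma}$ be the product ring. We write $\Spc^\circ$ for the set of points that do not come from a proper subgroup. The following is Theorem \ref{thm:set}.

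\begin{theorem}\label{intro:set}
Assume \textup{(H1)--(H3)}. Then restriction induces a bijection
\[
\coprod_{\Gamma\in\cC}\Spc^\circ(\K(\Gamma;R^{I_\Gamma}))/\Aut(\Gamma)\longrightarrow\Spc(\K(G;R)).
\]
\end{theorem}

The sets $I_\Gamma$ can be infinite, so non-Noetherian coefficients appear even when $R$ is a field.

\subsection*{Topology of the spectrum}
We construct an invertible object $\omega\in\K(G;R)$ which restricts, on each singular subgroup, to the shifted chain complex of a free representation sphere. The associated twisted cohomology ring is
\[
A(G;R)=\bigoplus_{n\geq0,\ s\in\Z}\Hom_{\K(G;R)}(\unit,\omega^{\otimes n}[s]).
\]
Our main result combines Theorem \ref{thm:comp} with Corollaries \ref{cor:dirac} and \ref{cor:fg}.

\begin{theorem}\label{intro:comp}
Assume \textup{(H1)--(H3)}. Then the comparison map
\[
\Comp\colon\Spc(\K(G;R))\longrightarrow\Spec^h(A(G;R))
\]
is an open immersion with image $\Proj(A(G;R))$, and $\Spc(\K(G;R))$ is a Dirac scheme. If $R$ is Noetherian and $\EG$ has a cocompact model, then $A(G;R)$ is a finitely generated $R$--algebra.
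\end{theorem}

For finite $G$ this recovers the theorem of G\'omez and Miller. Its $p$-group case is an input to our proof.

For infinite $G$, the difficulty is to produce enough objects. The group may have no nontrivial finite quotient, and objects induced from finite subgroups need not be dualizable. We use cones of twisted cohomology classes. After taking powers, we extend such classes from smaller to larger singular subgroups, keeping control of where they vanish, and then over the cells of $\EG$. Both the use of powers and the shape of Theorem \ref{intro:set} go back to Quillen \cite{Qui71}. The object $\omega$ is an algebraic counterpart of the vector bundles of L\"uck and Oliver \cite{LO01}.

\subsection*{Reduction to finite subgroups and to fields}
We next determine when the finite subgroups account for the whole spectrum. In that case the decomposition of Dubey and G\'omez over residue fields persists. The following collects Theorems \ref{thm:colim} and \ref{thm:fibers}.

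\begin{theorem}\label{intro:colim}
Assume \textup{(H1)--(H3)}. The map
\[
\rho\colon\colim_{P\ \mathrm{singular}}\Spc(\K(P;R))\longrightarrow\Spc(\K(G;R))
\]
is injective. It is surjective if and only if there are finitely many conjugacy classes of singular subgroups. In that case it is a homeomorphism, and there are bijections
\begin{align*}
\Spc(\K(G;R))&\cong\coprod_{\pp\in\Spec(R)}\Spc(\K(G;k(\pp)))\\
&\cong\coprod_{\pp\in\Spec(R)}\ \coprod_{(H)}\Spec^h(H^\bullet(\Weyl GH;k(\pp))),
\end{align*}
where $(H)$ runs over the conjugacy classes of subgroups that are singular for $k(\pp)$.
\end{theorem}

The finiteness condition holds whenever $\EG$ has a cocompact model, which covers hyperbolic groups and the $p$-adic groups above. It also holds for groups of type VF \cite[IX.13.2]{Bro82}, such as arithmetic groups, mapping class groups and $\mathrm{Out}(F_n)$. For these groups, our theorems describe the spectrum of all dualizable objects.

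The closest earlier computation for infinite discrete groups that we know is due to Kendall \cite{Ken25}. It concerns dualizable objects in stable module categories, for groups satisfying an $\mathrm{FP}_\infty$ condition and for certain infinite free products.

\subsection*{Examples}
In Section \ref{sec:examples} we treat $\mathrm{SL}_2(\Z)$, $\mathrm{GL}_n(\Q_p)$ and an infinite free product. For instance, if $p\in R^\times$, then
\[
\Spc(\K(\mathrm{GL}_n(\Q_p);R))\cong\Spc(\K(\mathrm{GL}_n(\F_p);R)).
\]
We also show that Theorem \ref{intro:set} becomes false if any one of (H1), (H2), (H3) is dropped. We do not compute the spectrum of $\hK(G;R)$ when it contains unbounded objects, nor the spectrum of a reductive $p$-adic group in characteristic $p$.

\subsection*{Notation and conventions}
Complexes are graded homologically, and `tt' stands for `tensor triangulated'. We put $\Weyl GH=N_G(H)/H$ and denote the residue field at $\pp$ by $k(\pp)$. All $G$-CW complexes have compact open stabilizers, and group cohomology is computed in smooth modules. A family indexed by subgroups is \emph{compatible} if it is respected by restriction and by conjugation in the ambient group. Colimits over subgroups are formed along inclusions and conjugations.

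\section{Preliminaries}

\begin{recollection}
For a profinite group $U$, let $\perm(U;R)$ consist of the linearizations of finite continuous $U$--sets, and put $\K(U;R)=\mathbf K_b(\perm(U;R))^\natural$. This is a rigid tt-category. Each object is inflated from a finite quotient, inflation is fully faithful, and $\Hom(\unit,y[s])=H_{-s}(y^U)$. When forming limits we use the symmetric monoidal stable $\infty$-category given by the dg-enhancement. Its mapping spectra are denoted by $\hom_U$.
\end{recollection}

\begin{definition}\label{def:K}
Let $G$ be locally profinite, and let $\mathcal O(G)$ be the category of orbits $G/U$ with $U$ compact open. Set
\[
\hK(G;R)=\lim_{G/U\in\mathcal O(G)^{\mathrm{op}}}\K(U;R).
\]
Every finite subgroup $P$ lies in a compact open subgroup, so there are restriction functors $\Res_P$. An object $x$ is \emph{bounded} if there is an integer $c$ such that, for every singular $P$, the object $\Res_Px$ is a retract of a complex concentrated in degrees $[-c,c]$ whose terms are permutation modules of rank at most $c$. The bounded objects form the full subcategory $\K(G;R)$.
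\end{definition}

\begin{remark}
Bounded objects are closed under tensor products, duals, shifts and retracts. They are closed under cones, because a map between retracts of two complexes extends by zero to those complexes. Thus both categories are essentially small rigid tt-categories. For finite $G$ they agree with the usual category. Under the assumptions of \cite{GP26}, the descent theorem proved there identifies $\hK(G;R)$ with the dualizable objects of $\mathbf{DPerm}^{\mathrm{fin}}(G,R)$. We will not use this identification.
\end{remark}

\begin{convention}
Until Section \ref{sec:examples}, the ring $R$ is nonzero and (H1)--(H3) hold. We fix an integer $M\geq2$ divisible by the order of every singular subgroup.
\end{convention}

We need the following form of the stable elements formula.

\begin{lemma}\label{lem:stable}
Let $U\leq G$ be compact open and $x,y\in\K(U;R)$. Restriction identifies $\Hom_U(x,y)$ with the set of compatible families in $\prod_P\Hom_P(x,y)$, where $P$ runs over the singular subgroups of $U$. The same holds for $H^s(U;R)$.
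\end{lemma}

\begin{proof}
By (H3), there are arbitrarily small open normal subgroups $N\leq U$ whose pro-order involves only primes invertible in $R$. Choose one acting trivially on $x$ and $y$, and put $Q=U/N$. Singular subgroups of $U$ embed in $Q$. By Sylow's theorem, each singular subgroup of $Q$ lifts to one of $U$, uniquely up to conjugation by $N$. So we may replace $U$ by $Q$.

No maximal ideal of $R$ contains all the indices $[Q:P]$. Write $1=\sum_Pr_P[Q:P]$ with $r_P\in R$. Restriction followed by transfer is multiplication by the index. Together with the double coset formula, this shows that $(m_P)\mapsto\sum_Pr_P\operatorname{tr}_P^Q(m_P)$ is inverse to restriction. For cohomology, apply the same argument to each $Q$ and pass to the colimit.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\Gamma$ be a finite group and $I$ a set. The tt-functor $\K(\Gamma;R^I)\to\prod_I\K(\Gamma;R)$ is fully faithful. Its essential image consists of the families that are bounded in the sense of Definition \ref{def:K}.
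\end{lemma}

\begin{proof}
For finite $\Gamma$--sets $X,Y$ and any ring $S$, the module $\Hom_{S\Gamma}(SX,SY)$ is free on the orbits of $X\times Y$. Hence a Hom complex over $R^I$ is the product of its components. Products are exact, so the functor is fully faithful.

A bounded family of complexes involves only finitely many sequences of $\Gamma$--sets. After splitting $I$ into finitely many parts, the differentials assemble into matrices over $R^I$. Families of idempotents lift by full faithfulness. Conversely, every object over $R^I$ gives a bounded family.
\end{proof}

\begin{recollection}\label{rec:comp}
Let $\mathcal L$ be an essentially small rigid tt-category. Let $\omega$ be an invertible object such that the symmetry of $\omega\otimes\omega$ is the identity. Put $A^{n,s}=\Hom(\unit,\omega^{\otimes n}[s])$. We call $n$ the \emph{twist} and $s$ the \emph{degree}. The ring $A=\bigoplus_{n\geq0,s\in\Z}A^{n,s}$ is graded-commutative with respect to the degree. The word homogeneous refers to both gradings.

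A \emph{section} is a homogeneous element of positive twist and even degree. The open subset $\Proj(A)\subseteq\Spec^h(A)$ consists of the primes that omit some section. For homogeneous $f$, put $Z(f)=\supp(\cone(f))$ and let $\open(f)$ be its complement. Let $\Ann(y)$ be the ideal spanned by the homogeneous $f$ with $f\otimes y=0$. We use the following facts; see \cite[Sections 2, 3 and 5]{Bal10} and \cite[Sections 9 and 10]{DG25}.
\begin{enumerate}
\item There is a natural continuous map $\Comp\colon\Spc(\mathcal L)\to\Spec^h(A)$ for which $\open(f)$ is the preimage of the principal open $D(f)$.
\item We have $\supp(y)\subseteq Z(f)$ if and only if a power of $f$ lies in $\Ann(y)$.
\item The graded endomorphism ring of $\unit$ in the localization $\mathcal L|_{\open(f)}$ is the twist-zero part $A[f^{-1}]_0$.
\end{enumerate}
If the sets $\open(f)$, for $f$ a section, form a basis, then $\Comp$ is a topological embedding into $\Proj(A)$, because $\Spc(\mathcal L)$ is $T_0$. In that case (2) shows that $\supp(y)$ is the preimage of $V(\Ann(y))$.
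\end{recollection}

\begin{recollection}\label{rec:integral}
Statements about integrality refer to the commutative subrings of even degree, which have the same homogeneous spectra. If $A\to B$ is an integral map of bigraded rings, then $\Spec^h(B)\to\Spec^h(A)$ is closed, and its image is the vanishing locus of the kernel. This follows from lying over, since the homogeneous elements of a prime span a prime.
\end{recollection}

\section{A tensor invertible object}

In this section we construct the twist, beginning with finite groups.

\begin{recollection}
Let $V$ be a complex representation of a finite group $Q$. The reduced cellular chain complex $L_V$ of the representation sphere $S^V$ is invertible in $\K(Q;R)$; see \cite[Section 3]{GM26}. It is compatible with restriction, and $L_{V\oplus W}\cong L_V\otimes L_W$. Its homology is the trivial module $R$ in degree $2\dim V$.

An \emph{orientation} of an invertible object $y$ with homology concentrated in degree zero is an equivariant isomorphism $H_0(y)\cong R$. Since $\End(y)=R$, two oriented objects admit at most one orientation-preserving isomorphism.
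\end{recollection}

\begin{construction}
Let $\Gamma$ be a group of order dividing $M$. Let $V_\Gamma$ be the free $\mathbb C\Gamma$--module of complex dimension $M$. Put $\omega_\Gamma=L_{V_\Gamma}[-2M]$, with its complex orientation, and let $A(\Gamma;R)$ be the associated ring. For an injection $\alpha\colon H\to\Gamma$ there is a unique oriented isomorphism $\alpha^*\omega_\Gamma\cong\omega_H$. Thus $A(-;R)$ is a contravariant functor on injections, and inner automorphisms act trivially. Moreover,
\begin{equation}\label{eq:torsion}
A^{n,s}(\Gamma;R)=0\quad(s<0),\qquad M\cdot A^{n,s}(\Gamma;R)=0\quad(s>0).
\end{equation}
The first equality holds because $\omega_\Gamma$ is concentrated in non-positive degrees. The second follows by transfer from the trivial group.
\end{construction}

\begin{proposition}
There is an invertible object $\omega\in\K(G;R)$ with compatible isomorphisms $\Res_P\omega\cong\omega_P$ for all singular $P$. The symmetry of $\omega\otimes\omega$ is the identity.
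\end{proposition}

\begin{proof}
Let $U$ be compact open and take $Q=U/N$ as in Lemma \ref{lem:stable}. Let $\pi$ be the set of primes not invertible in $R$. The $\pi$-part of $|Q|$ divides $M$. Consider the class function on $Q$ that equals $M$ on $\pi'$-elements and vanishes elsewhere. On a nilpotent subgroup $E_\pi\times E_{\pi'}$, it is $M/|E_\pi|$ times the inflated regular character of $E_\pi$. By Brauer's characterization of characters, it is the character of a virtual representation $V^+-V^-$. Put
\[
\omega_U=L_{V^+}\otimes L_{V^-}^{-1}[-2M]
\]
and choose an orientation. For singular $P\leq U$ we have $V^+|_P\cong V_P\oplus V^-|_P$. Hence $\Res_P\omega_U\cong\omega_P$, and after scaling this isomorphism preserves orientations.

Suppose that two oriented objects of $\K(U;R)$ have these restrictions. The oriented isomorphisms between their restrictions are unique, hence compatible. By Lemma \ref{lem:stable} they glue, as do their inverses, to an oriented isomorphism over $U$.

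Each morphism in $\mathcal O(G)$ therefore gives a unique oriented isomorphism between the relevant objects $\omega_U$, and these isomorphisms satisfy the cocycle condition. No higher coherences are needed, since the endomorphism spectrum of an invertible object of $\K(U;R)$ is the discrete ring $R$. We obtain an invertible object $\omega$ of the limit. It is bounded by (H2).

Finally, $\End(\unit)=R$ because $\mathcal O(G)$ is connected. The symmetry is thus a scalar, and restriction to the trivial subgroup shows that it is $1$.
\end{proof}

\begin{definition}
The \emph{twisted cohomology ring} $A(G;R)$ is the ring associated with $\omega$ in Recollection \ref{rec:comp}.
\end{definition}

By Lemma \ref{lem:stable}, the equalities \eqref{eq:torsion} also hold for all compact open subgroups.

\section{The case of finite \texorpdfstring{$p$}{p}-groups}

Throughout this section, $\Gamma$ is a $p$-group of order dividing $M$ and $S$ is a commutative ring. Lemma \ref{lem:fg} and Theorem \ref{thm:finite} are due to G\'omez and Miller \cite[Theorems A and C]{GM26}. We include proofs in the form that we need.

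\begin{lemma}\label{lem:fg}
In the setting of Recollection \ref{rec:comp}, suppose that $\mathcal L$ is linear over a Noetherian ring $S$, and that $\bigoplus_s\Hom(\unit,y[s])$ is finitely generated over $S$ for all $y$. Let $f_1,\dots,f_r$ be sections with $\bigcap_iZ(f_i)=\varnothing$. Then
\[
\mathcal M(y)=\bigoplus_{n\geq0,\,s}\Hom(\unit,\omega^{\otimes n}\otimes y[s])
\]
is a finitely generated $S[f_1,\dots,f_r]$--module for every $y$.
\end{lemma}

\begin{proof}
Let $n_i$ be the twist of $f_i$. The quotient $\mathcal M(y)_{\geq n_i}/f_i\mathcal M(y)$ embeds in $\mathcal M(y\otimes\cone(f_i))$. If the latter is finitely generated, then so is $\mathcal M(y)/f_i\mathcal M(y)$, and hence so is $\mathcal M(y)$ by induction on the twist. Now start from $y\otimes\bigotimes_i\cone(f_i)=0$ and remove the cones one at a time.
\end{proof}

\begin{recollection}\label{rec:points}
Let $S$ be Noetherian. Base change gives a bijection
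\[
\coprod_{\pp\in\Spec(S)}\Spc(\K(\Gamma;k(\pp)))\longrightarrow\Spc(\K(\Gamma;S))
\]
by \cite[Theorem 1.1]{DG25}. The points over $\pp$ are written $\cP(H,\fa,\pp)$. They are indexed by conjugacy classes of pairs consisting of $H\leq\Gamma$ and $\fa\in\Spec^h(H^\bullet(\Weyl\Gamma H;k(\pp)))$, where $H=1$ unless $k(\pp)$ has characteristic $p$. This indexing is natural for injections of groups \cite[Section 7]{BG25}.

The point $\cP(H,\fa,\pp)$ is pulled back from the derived category of $k(\pp)(\Weyl\Gamma H)$ along the modular fixed points functor $\Psi^H$. On cellular chains, $\Psi^H$ discards the cells not fixed by $H$. For fixed $H$, distinct pairs $(\fa,\pp)$ have distinct images in $\Spec^h(H^\bullet(\Weyl\Gamma H;S))$. This is due to Lau \cite{Lau23}; see \cite[Recollection 5.3 and Remark 5.5]{DG25}.
\end{recollection}

The next construction is a version of the forerunners and lifts of \cite{Mil25,GM26}.

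\begin{construction}\label{con:forerunner}
Let $H\leq\Gamma$ and $W=\Weyl\Gamma H$. Put $X=S^{nV_\Gamma}$, so that $X^H$ is a sphere of dimension $D=2nM/|H|$. Its cells of dimension greater than $D/2$ have stabilizer exactly $H$. Its reduced chain complex is therefore a coresolution of $S$ whose first $D/2$ terms are free over $SW$. Consequently
\begin{equation}\label{eq:range}
H_{D-s}\bigl(\widetilde C_*(X^H;S)^W\bigr)\cong H^s(W;S)\qquad(s<D/2).
\end{equation}
Given $\zeta\in H^s(W;S)$ with $s$ even, take $n$ large and represent $\zeta$ by an invariant cycle $z$. The cycle $\sum_{g\in\Gamma/N_\Gamma(H)}gz$ defines a section $f_{H,\zeta}$.

The cells occurring in $gz$ have stabilizer $gHg^{-1}$. Thus $\Psi^H(f_{H,\zeta})=z$, while $\Psi^K(f_{H,\zeta})=0$ if $K$ is not subconjugate to $H$. In particular, $f_{H,\zeta}$ is invertible at $\cP(H,\fa,\pp)$ exactly when the image of $\zeta$ is not in $\fa$.
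\end{construction}

\begin{theorem}[G\'omez--Miller]\label{thm:finite}
The comparison map is a homeomorphism $\Spc(\K(\Gamma;S))\cong\Proj(A(\Gamma;S))$. If $f_1,\dots,f_r$ are sections with $\bigcap_iZ(f_i)=\varnothing$, then $A(\Gamma;S)$ is integral over $S[f_1,\dots,f_r]$, and finite over it when $S$ is Noetherian.
\end{theorem}

\begin{proof}
Write $A=A(\Gamma;S)$ and suppose first that $S$ is Noetherian. By Recollection \ref{rec:points} and Construction \ref{con:forerunner}, the sections $f_{H,1}$ have no common zero and the sections $f_{H,\zeta}$ separate points. So $\Comp$ is an injection into $\Proj(A)$. Lemma \ref{lem:fg} gives the second assertion and shows that every $\mathcal M(y)$ is finite over the Noetherian ring $A$.

We show that $\supp(x)$ maps onto $V(\Ann(x))\cap\Proj(A)$, arguing as in \cite{Bal10,Lau23}. Let $\qq=(g_1,\dots,g_t)$ lie in the latter set, with the $g_i$ homogeneous. The functor $\mathcal M(-)_\qq$ is homological because a section has been inverted. The coevaluation of $x$ has annihilator $\Ann(x)$, so $\mathcal M(x\otimes x^\vee)_\qq\neq0$. By Nakayama's lemma, $\mathcal M(y)_\qq\neq0$ for $y=x\otimes x^\vee\otimes\bigotimes_i\cone(g_i)$.

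Suppose that no point of $\supp(y)$ maps to $\qq$. Then $\supp(y)$ is covered by the sets $Z(h)$ with $h\notin\qq$. By compactness of the constructible topology, and after taking a product, it lies in a single one. This $h$ is nilpotent on $y$, contradicting $\mathcal M(y)_\qq\neq0$. Hence $\Comp$ is a bijection onto $\Proj(A)$ that takes supports to closed sets, so it is a homeomorphism.

In general, $S$ is the filtered union of its finitely generated subrings. Both $\K(\Gamma;-)$ and $A(\Gamma;-)$ commute with this colimit. Integrality follows, since the $f_i$ and the vanishing of $\bigotimes_i\cone(f_i)$ descend to some stage. In particular, over every ring, $\Proj$ is the union of the sets $D(f_{H,1})$, and these sections are defined over $\Z$. Thus $\Proj$ turns the colimit into a limit. So does $\Spc$ by \cite[Section 8]{Gal18}, which completes the proof.
\end{proof}

From now on we identify these two spaces.

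\begin{definition}
The \emph{interior} $\Spc^\circ(\K(\Gamma;S))$ is the complement of the images of $\Spc(\K(H;S))$ for the proper subgroups $H<\Gamma$. Let $J(\Gamma;S)$ be the kernel of the restriction map $A(\Gamma;S)\to\prod_{H<\Gamma}A(H;S)$.
\end{definition}

\begin{remark}\label{rem:interior}
Sections without a common zero keep this property after restriction. So the above ring map is integral, and the interior is the complement of $V(J(\Gamma;S))$ by Recollection \ref{rec:integral}.
\end{remark}

\section{Extending sections}

We now prove the two extension results on which the main theorems rest. The first extends classes over the cells of a complex. The second extends them from the proper subgroups of a $p$-group, with prescribed vanishing.

\begin{construction}
Let $Y$ be a $G$-CW complex and $x,y\in\hK(G;R)$. Define $\hom_Y(x,y)$ as the limit of $\hom_U(x,y)$ over the $\infty$-category of $G$-maps $G/U\to Y$. This construction respects tensor products and turns homotopy colimits in $Y$ into limits. Its value on $G/U\times T$ is $\hom_U(x,y)^T$. Its value on $\EG$ is the mapping spectrum in $\hK(G;R)$, since each $\EG^U$ is contractible.

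Taking maps from $\unit$ to the powers of $\omega$ gives a bigraded ring $A(Y)$. If $G$ and $Y$ are finite, then $A^{n,s}(Y)=\Hom(C_*(Y;R),\omega^{\otimes n}[s])$, by the adjunction between induction and restriction. We denote the skeleta of $Y$ by $Y_j$.
\end{construction}

\begin{lemma}\label{lem:nil}
Let $f$ be a morphism in $\hK(G;R)$ with $\Res_Pf=0$ for all singular $P$. If $\EG$ has a model $Y$ of dimension $d$, then $f^{\otimes(d+1)}=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stable}, the map $f$ vanishes on all compact open subgroups, and hence on $Y_0$. Suppose that $f^{\otimes j}\colon x\to y$ vanishes on $Y_{j-1}$. On $Y_j$ it then comes from the relative group $\prod_U\pi_j\hom_U(x,y)$, with one factor for each cell $G/U\times D^j$. Tensoring with $f$ acts on that factor through $\Res_Uf=0$. Thus $f^{\otimes(j+1)}$ vanishes on $Y_j$.
\end{proof}

\begin{lemma}\label{lem:lift}
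Let $Y$ be a finite-dimensional $G$-CW complex and let $s\geq0$ be even. Let $f_P\in A^{n,s}(P;R)$ be a compatible family, indexed by the singular subgroups with $Y^P\neq\varnothing$. Then there are $N\geq1$ and $f\in A^{Nn,Ns}(Y)$ restricting to $f_P^N$ at every point of every $Y^P$. If $s=0$, one can take $N=1$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:stable} gives compatible elements $f_U$ for the compact open subgroups with $Y^U\neq\varnothing$. They define a class on $Y_0$. Its two restrictions to any edge agree, so it extends to $Y_1$ by Mayer--Vietoris.

Let $j\geq2$, and suppose that a power of this class extends to $t\in A(Y_{j-1})$. For each cell $G/U\times D^j$, the pullback of $t$ along the attaching map has the form
\[
b+c\varepsilon\in A(G/U\times S^{j-1})=A(U;R)[\varepsilon]/(\varepsilon^2),
\]
where $\varepsilon$ has twist zero and degree $j-1$. By Mayer--Vietoris, $t$ extends to $Y_j$ if $c=0$ for every cell.

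If $s=0$, then $c$ has negative degree and vanishes by \eqref{eq:torsion}. If $s>0$, then $Mb=0$ by \eqref{eq:torsion}. Since $M\geq2$, we get
\[
(b+c\varepsilon)^M=b^M+Mb^{M-1}c\varepsilon=b^M.
\]
So $t^M$ extends over all $j$-cells at once. After finitely many steps we obtain $f$, with the required restrictions at vertices. Every map $G/U\to Y$ is homotopic to a map into $Y_0$, which gives the assertion at all points.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\Gamma\neq1$ be a $p$-group of order dividing $M$, let $S$ be a commutative ring in which $p$ is not invertible, and let $y\in\K(\Gamma;S)$. Let $(g_H)_{H<\Gamma}$ be a compatible family of sections of one bidegree, with $g_H\in\Ann(\Res_Hy)$. Then there are $N\geq1$ and a section $g\in\Ann(y)$ with $\Res_Hg=g_H^N$ for all $H<\Gamma$.
\end{lemma}

\begin{proof}
We first extend a power of the family, disregarding $y$. The family and its compatibilities are defined over a finitely generated subring. For this step we may therefore assume that $S$, and hence $A=A(\Gamma;S)$, is Noetherian.

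Let $W$ be the complement of the fixed subspace in $V_\Gamma$. Then $W^H\neq0$ exactly when $H<\Gamma$, and $L_W\cong\omega_\Gamma[e]$ with $e=2\dim W$. The inclusion $S^0\subseteq S^W$ defines the \emph{Euler class} $a\in A^{1,e}$. Write $\mathbb S(jW)$ for the unit sphere. For $n\geq j$, the cofiber sequence $\mathbb S(jW)_+\to S^0\to S^{jW}$ gives an exact sequence
\[
A^{n,s}\longrightarrow A^{n,s}(\mathbb S(jW))\xrightarrow{\ \delta_j\ }A^{n-j,s-je+1}\xrightarrow{\ a^j\ }A^{n,s+1}.
\]
Choose $j$ such that $a^{j-1}$ kills all $a$-power torsion in $A$. By Lemma \ref{lem:lift}, a power of the family lifts to a class $t\in A(\mathbb S(jW))$, whose twist we may take to be at least $j$. Naturality for $W\subseteq jW$ gives
\[
\delta_1(t|_{\mathbb S(W)})=a^{j-1}\delta_j(t)=0.
\]
Thus $t|_{\mathbb S(W)}$ lifts to a section $g'\in A$. Every proper subgroup fixes a point of $\mathbb S(W)$, so $\Res_Hg'=g_H^{N'}$ for a common exponent $N'$.

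Return to the original ring, and put $J=J(\Gamma;S)$. By Remark \ref{rem:interior}, a point of $\supp(y)\cap V(J)$ comes from $\supp(\Res_Hy)$ for some $H<\Gamma$. It therefore lies in $Z(g')$. By Theorem \ref{thm:finite}, the section $g'$ belongs to every prime in $\Proj$ containing $\Ann(y)+J$. It also belongs to every homogeneous prime outside $\Proj$. Hence $(g')^m=g+g''$ for some $m\geq1$, with $g\in\Ann(y)$ and $g''\in J$ of the same bidegree. This $g$ has the required restrictions.
\end{proof}

\section{The points of the spectrum}

Recall that $\cC$ represents the isomorphism types of singular subgroups. It is finite by (H2). We treat all subgroups of one type simultaneously by changing the ground ring.

\begin{construction}\label{con:r}
Let $\Gamma$ be isomorphic to a singular subgroup. Put
\[
R_\Gamma=R^{I_\Gamma},\qquad A_\Gamma=A(\Gamma;R_\Gamma),\qquad J_\Gamma=J(\Gamma;R_\Gamma).
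\]
Choose representatives $\varphi\colon\Gamma\to G$ for the elements of $I_\Gamma$. By Lemma \ref{lem:product}, the rule $x\mapsto(\varphi^*x)_\varphi$ defines a tt-functor
\[
r_\Gamma\colon\K(G;R)\longrightarrow\K(\Gamma;R_\Gamma).
\]
It takes $\omega$ to $\omega_\Gamma$ and so induces a ring map $r_\Gamma\colon A(G;R)\to A_\Gamma$. For $H\leq\Gamma$, the map $I_\Gamma\to I_H$ gives a ring map $R_H\to R_\Gamma$, and
\begin{equation}\label{eq:factor}
\Res_Hr_\Gamma(x)\cong r_H(x)\otimes_{R_H}R_\Gamma.
\end{equation}

In each bidegree, $A_\Gamma$ is the product of copies of $A(\Gamma;R)$ indexed by $I_\Gamma$. The group $\Aut(\Gamma)$ acts on it by $(h^\alpha)_{\varphi\alpha}=\alpha^*h_\varphi$. An invariant homogeneous element is the same as a conjugation-compatible family $(f_P)_{P\cong\Gamma}$ of one bidegree. In particular, the image of $A(G;R)$ is invariant. The ideals $J_\Gamma$ and $\Ann(r_\Gamma x)$ are stable under the action, as one checks componentwise. Hence the action preserves the interior and each $\supp(r_\Gamma x)$, and $\Spc(r_\Gamma)$ is constant on orbits.
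\end{construction}

\begin{lemma}\label{lem:cover}
Every point of $\Spc(\K(G;R))$ is the image of an interior point of $\Spc(\K(\Gamma;R_\Gamma))$ for some $\Gamma\in\cC$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nil}, a morphism killed by $\prod_{\Gamma\in\cC}r_\Gamma$ is tensor-nilpotent. A tt-functor with this property and with rigid source is surjective on spectra \cite[Theorem 1.3]{Bal18}. Since $\cC$ is finite, a given point comes from some $\Gamma$. Take $|\Gamma|$ minimal. Then \eqref{eq:factor} shows that any preimage is interior.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $\fb\subseteq A_\Gamma$ be a homogeneous ideal stable under $\Aut(\Gamma)$. If $\qq\in\Proj(A_\Gamma)$ does not contain $\fb$, then $\fb\smallsetminus\qq$ contains an invariant section.
\end{lemma}

\begin{proof}
Choose a section $h\in\fb\smallsetminus\qq$. It is a root of $\prod_\alpha(T-h^\alpha)$. The non-leading coefficients are invariant sections in $\fb$, and they cannot all lie in $\qq$.
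\end{proof}

\begin{proposition}\label{prop:extend}
Let $x\in\K(G;R)$ and $\Gamma\in\cC$. Let $h\in J_\Gamma\cap\Ann(r_\Gamma x)$ be an invariant section. There is a section $f\in A(G;R)$ such that
\begin{enumerate}
\item $r_\Gamma(f)$ is a positive power of $h$;
\item $r_\Delta(f)=0$ for all $\Delta\in\cC\smallsetminus\{\Gamma\}$ with $|\Delta|\leq|\Gamma|$;
\item $\supp(x)\subseteq Z(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $f_P$ using $h$ when $P\cong\Gamma$, and put $f_P=0$ for the other singular subgroups of order at most $|\Gamma|$. This family is compatible because $h\in J_\Gamma$, and $f_P$ annihilates $\Res_Px$. We extend a power of it, keeping both properties, to the remaining members of $\cC$, one at a time and in non-decreasing order of cardinality.

Let $\Delta$ be the next member. For $H<\Delta$, put
\[
g_H=\bigl((\varphi|_H)^*f_{\varphi(H)}\bigr)_{\varphi\in I_\Delta}\in A(H;R_\Delta).
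\]
These sections are compatible, and $g_H$ annihilates $\Res_Hr_\Delta(x)$ by Lemma \ref{lem:product}. Lemma \ref{lem:boundary}, applied over the ring $R_\Delta$, gives a section $g\in\Ann(r_\Delta x)$ with restrictions $g_H^N$. For $\alpha\in\Aut(\Delta)$ we have
\[
\Res_H(g^\alpha)_{\varphi\alpha}=(\alpha|_H)^*\Res_{\alpha(H)}g_\varphi=(\varphi\alpha|_H)^*f^N_{\varphi\alpha(H)}.
\]
So $g^\alpha$ has the same restrictions as $g$. The product $\prod_\alpha g^\alpha$ is invariant, annihilates $r_\Delta(x)$, and restricts to $g_H^{N|\Aut(\Delta)|}$. It extends that power of the family to all subgroups isomorphic to $\Delta$.

We end with a compatible family on all singular subgroups. Each of them fixes a point of $\EG$, so Lemma \ref{lem:lift} lifts a power of the family to $f\in A(G;R)$. Properties (1) and (2) hold by construction. Since $r_\Delta(f)$ annihilates $r_\Delta(x)$ for every $\Delta$, property (3) follows from Lemma \ref{lem:cover}.
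\end{proof}

\begin{theorem}\label{thm:set}
The functors $r_\Gamma$ induce a bijection
\[
\coprod_{\Gamma\in\cC}\Spc^\circ(\K(\Gamma;R_\Gamma))/\Aut(\Gamma)\longrightarrow\Spc(\K(G;R)).
\]
\end{theorem}

\begin{proof}
Surjectivity is Lemma \ref{lem:cover}. Let $\qq\in\Proj(A_\Gamma)$ and $\qq'\in\Proj(A_\Delta)$ be interior points with the same image, where $|\Delta|\leq|\Gamma|$. Choose an invariant section $h\in J_\Gamma\smallsetminus\qq$ by Lemma \ref{lem:invariant}, and apply Proposition \ref{prop:extend} with $x=0$. The resulting section is invertible at the common image, so property (2) forces $\Delta=\Gamma$.

Let $c\in A_\Gamma$ be invariant and homogeneous of even degree. By the same proposition, a power of $ch$ comes from $A(G;R)$. Thus $ch\in\qq$ if and only if $ch\in\qq'$. Taking $c=1$ gives $h\notin\qq'$. It follows that $\qq$ and $\qq'$ contract to the same prime of the invariant subring in even degrees. A finite group acts transitively on the primes above a prime of its invariants, so $\qq$ and $\qq'$ lie in one orbit.
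\end{proof}

\section{The comparison map and the Dirac scheme structure}

\begin{theorem}\label{thm:comp}
The comparison map is a homeomorphism
\[
\Spc(\K(G;R))\xrightarrow{\ \sim\ }\Proj(A(G;R)).
\]
\end{theorem}

\begin{proof}
Write $A=A(G;R)$. Let $x$ be an object and $\cP\notin\supp(x)$. Lift $\cP$ to an interior point $\qq\in\Proj(A_\Gamma)$. Then $\qq$ contains neither $J_\Gamma$ nor $\Ann(r_\Gamma x)$. By Lemma \ref{lem:invariant}, their intersection contains an invariant section outside $\qq$. Proposition \ref{prop:extend} gives a section $f\in A$ such that $\open(f)$ contains $\cP$ and misses $\supp(x)$. The sets $\open(f)$ therefore form a basis, and $\Comp$ embeds the spectrum in $\Proj(A)$.

For surjectivity, let $\qq\in\Proj(A)$. List $\cC$ as $\Gamma_1,\dots,\Gamma_m$ in non-decreasing order of cardinality. Put $F_0=A$ and $F_i=\bigcap_{l\leq i}\ker(r_{\Gamma_l})$. By Lemma \ref{lem:nil} we have $F_m\subseteq\qq$. Let $i$ be minimal with $F_i\subseteq\qq$, and choose a section $f\in F_{i-1}\smallsetminus\qq$. Put $\Gamma=\Gamma_i$ and $h=r_\Gamma(f)$. Then $h$ is an invariant section in $J_\Gamma$. Moreover $\ker(r_\Gamma)\subseteq\qq$, since $f\cdot\ker(r_\Gamma)\subseteq F_i$.

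The map $A[f^{-1}]\to A_\Gamma[h^{-1}]$ is integral. Indeed, $A_\Gamma$ is integral over its invariants, and for an invariant homogeneous $c$ of even degree, a power of $ch$ comes from $A$ by Proposition \ref{prop:extend}. Recollection \ref{rec:integral} now gives a homogeneous prime of $A_\Gamma$ above $\qq$ that omits $h$. By Theorem \ref{thm:finite} it is a point of $\Spc(\K(\Gamma;R_\Gamma))$. Its image in $\Spc(\K(G;R))$ maps to $\qq$, by naturality of $\Comp$.
\end{proof}

Let $\mathcal O^\bullet_G$ be the sheaf associated with the graded endomorphism rings of $\unit$ in the localizations of $\K(G;R)$ at quasi-compact opens.

\begin{corollary}\label{cor:dirac}
The pair $(\Spc(\K(G;R)),\mathcal O^\bullet_G)$ is a Dirac scheme in the sense of \cite{HP23}. For each section $f$, the subset $\open(f)$ is affine with coordinate ring $A(G;R)[f^{-1}]_0$.
\end{corollary}

\begin{proof}
Write $A=A(G;R)$. Since $f$ has positive twist, Theorem \ref{thm:comp} identifies $\open(f)$ with $D(f)\cong\Spec^h(A[f^{-1}]_0)$. The sets $\open(fg)$, for sections $g$, form a basis of principal opens. On them the presheaf takes the values $A[(fg)^{-1}]_0$, by Recollection \ref{rec:comp}(3). These are the values of the affine structure sheaf.
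\end{proof}

\begin{corollary}\label{cor:fg}
If $R$ is Noetherian and $\EG$ has a cocompact model, then $A(G;R)$ is a finitely generated $R$--algebra.
\end{corollary}

\begin{proof}
Each mapping spectrum is a finite limit of mapping spectra over cell stabilizers, so its total homotopy is finitely generated over $R$. By Theorem \ref{thm:comp} and quasi-compactness, some finite set of sections has no common zero. Apply Lemma \ref{lem:fg}.
\end{proof}

We can also identify the cohomological open. The fundamental cycles $u_P=f_{1,1}\in A^{1,0}(P;R)$ are compatible, so Lemma \ref{lem:lift} lifts them to $u\in A^{1,0}(G;R)$.

\begin{proposition}\label{prop:coh}
We have $A(G;R)[u^{-1}]_0\cong H^\bullet(G;R)$. Consequently $\open(u)\cong\Spec^h(H^\bullet(G;R))$.
\end{proposition}

\begin{proof}
On each compact open subgroup $U$, the map $u$ is a quasi-isomorphism. Passing to the derived category of smooth modules gives multiplicative maps $\hom_U(\unit,\omega^{\otimes n})\to\mathrm{RHom}_U(R,R)$, natural in $G/U$. By \eqref{eq:range} for $H=1$ and Lemma \ref{lem:stable}, they are isomorphisms in cohomological degrees below $nM$. Their fibers are thus concentrated in cohomological degrees at least $nM$, and this property passes to the limit over $\mathcal O(G)$.

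The limit of the targets is $\mathrm{RHom}_G(R,R)$, because the cellular chains of $\EG$ resolve $R$. Hence $A^{n,s}(G;R)\cong H^s(G;R)$ for $s<nM-1$. Now take the colimit along multiplication by $u$.
\end{proof}

\section{Reduction to finite subgroups and to residue fields}

\begin{theorem}\label{thm:colim}
The map
\[
\rho\colon\colim_{P\ \mathrm{singular}}\Spc(\K(P;R))\longrightarrow\Spc(\K(G;R))
\]
is injective. It is surjective if and only if there are finitely many conjugacy classes of singular subgroups, and it is then a homeomorphism.
\end{theorem}

\begin{proof}
Each coordinate projection $R_\Gamma\to R$ identifies $\Spc(\K(\Gamma;R))$ with a clopen subset of $\Spc(\K(\Gamma;R_\Gamma))$, compatibly with interiors. Call the points of these subsets \emph{principal}. They are permuted by $\Aut(\Gamma)$. Every element of the colimit is represented by a principal interior point, and principal points in one orbit represent the same element. By Theorem \ref{thm:set}, the map $\rho$ is injective, and its image consists of the orbits of principal interior points.

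Suppose that there are infinitely many classes. Then $I_\Gamma$ is infinite for some nontrivial $p$-group $\Gamma\in\cC$. Choose a residue field $k$ of $R$ of characteristic $p$ and a non-principal ultrafilter on $I_\Gamma$. Let $k'$ be the corresponding ultrapower of $k$. The map $R_\Gamma\to k'$ kills every coordinate idempotent, so no point coming from $\Spc(\K(\Gamma;k'))$ is principal.

Consider the point given by $\Psi^\Gamma$ over $k'$. The Euler class $a$ from the proof of Lemma \ref{lem:boundary} is invertible there, since $W^\Gamma=0$. It lies in $J_\Gamma$, since $S^0\to S^W$ is $H$-equivariantly null-homotopic when $W^H\neq0$. So this point is interior, and $\rho$ is not surjective.

Suppose now that there are finitely many classes. Then each $I_\Gamma$ is finite, every point is principal, and $\rho$ is bijective. Choose finitely many sections on $G$ without a common zero. Applying Theorem \ref{thm:finite} to their restrictions shows that $A(G;R)\to A(P;R)$ is integral. Hence each map $\Spc(\K(P;R))\to\Spc(\K(G;R))$ is closed, by Theorem \ref{thm:comp} and Recollection \ref{rec:integral}. Finitely many of these spaces cover the colimit, so $\rho$ is closed.
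\end{proof}

\begin{theorem}\label{thm:fibers}
Suppose that there are finitely many conjugacy classes of singular subgroups.
\begin{enumerate}
\item Base change gives a bijection $\coprod_{\pp}\Spc(\K(G;k(\pp)))\to\Spc(\K(G;R))$.
\item If $R=k$ is a field, then $\Spc(\K(G;k))$ is the disjoint union of the sets $\Spec^h(H^\bullet(\Weyl GH;k))$ over the conjugacy classes of singular subgroups $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For a singular subgroup $P$, the fiber of $\Spc(\K(P;R))\to\Spec(R)$ over $\pp$ is $\Spc(\K(P;k(\pp)))$. For Noetherian $R$ this is Recollection \ref{rec:points}. The general case follows by passing to the limit over the finitely generated subrings $R_i$, since $k(\pp)=\colim k(\pp\cap R_i)$.

By Theorem \ref{thm:colim}, the fiber of $\Spc(\K(G;R))$ is the colimit of these fibers. If $P$ is not singular for $k(\pp)$, then $P$ and its subgroups contribute only the point of the trivial subgroup, and they can be omitted. The hypotheses pass from $R$ to $k(\pp)$. So Theorem \ref{thm:colim} identifies the remaining colimit with $\Spc(\K(G;k(\pp)))$.

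(2) By Theorem \ref{thm:colim} and Recollection \ref{rec:points}, the points are triples $(P,H,\fa)$, with $H\leq P$ singular and $\fa\in\Spec^h(H^\bullet(\Weyl PH;k))$, modulo inclusions and conjugations. The conjugacy class of $H$ is an invariant of the point. Fix a representative $H$ of that class. Conjugate a triple so that its middle entry is $H$, and replace $P$ by $N_P(H)$. The result is unique up to conjugation by $N_G(H)$. This identifies the part belonging to $H$ with
\[
\colim_Q\Spec^h(H^\bullet(Q;k)),
\]
where $Q$ runs over the singular subgroups of $W=\Weyl GH$.

The group $W$ satisfies our hypotheses. Condition (H3) passes to closed subgroups and quotients. The space $\EG^H$ is a finite-dimensional model for $\underline EW$: for compact $K\leq G$, the complex $\EG^K$ is the directed union of the contractible complexes $\EG^U$ with $U\geq K$ compact open. Finally, the singular subgroups of $W$ are the groups $P/H$ with $H\trianglelefteq P$ and $P$ singular. They form finitely many classes, because $G$ has finitely many classes of nested pairs of singular subgroups.

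By Theorem \ref{thm:colim} for $W$, the displayed colimit is $\open(u)\subseteq\Spc(\K(W;k))$. Proposition \ref{prop:coh} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

We give three computations, and then show that none of the hypotheses of Theorem \ref{intro:set} can be omitted.

\begin{example}
Let $G=\mathrm{SL}_2(\Z)=C_4*_{C_2}C_6$. Up to conjugacy, its subgroups of prime power order are $1$, $C_2$, $C_4$ and $C_3$. They embed in the abelianization $C_{12}$, so conjugation induces no nontrivial automorphism of them. Theorem \ref{thm:colim} gives
\[
\Spc(\K(\mathrm{SL}_2(\Z);R))\cong\Spc(\K(C_{12};R))
\]
for every $R$. For $R=\Z$, this is $\Spec(\Z)$ with a zigzag of five points attached at $(2)$ and a zigzag of three points attached at $(3)$, each along one end point. See \cite[Section 11]{DG25} for the cyclic groups involved.
\end{example}

\begin{example}
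Let $G=\mathrm{GL}_n(\Q_p)$ and assume $p\in R^\times$. For a finite group of order prime to $p$, reduction of lattices gives a bijection between isomorphism classes of representations over $\Q_p$ and over $\F_p$. It preserves dimensions and kernels and commutes with restriction. The categories of singular subgroups of $G$ and of $\mathrm{GL}_n(\F_p)$, with the homomorphisms induced by conjugation, are therefore equivalent. Hence
\[
\Spc(\K(\mathrm{GL}_n(\Q_p);R))\cong\Spc(\K(\mathrm{GL}_n(\F_p);R)).
\]
\end{example}

\begin{example}
Let $G$ be the free product of countably many copies of $C_p$, and let $R=\F_p$. Then $I=I_{C_p}$ is the free $\Aut(C_p)$--set on $\N$. The ring $\F_p^I$ consists of the locally constant functions on the Stone--\v Cech compactification $\beta I$. By continuity of the spectrum,
\[
\Spc(\K(C_p;\F_p^I))=\beta I\times\Spc(\K(C_p;\F_p)).
\]
Two of the three points in the second factor are interior. Theorem \ref{thm:set} shows that $\Spc(\K(G;\F_p))$ consists of one point and two copies of $\beta\N$. The finite subgroups give the single point and the two copies of $\N$.

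This group also shows why we restrict to bounded objects. The edge stabilizers of its Bass--Serre tree are trivial, so any family of acyclic complexes on the free factors defines an object of $\hK(G;\F_p)$. Let $y$ restrict to $\cone(u^i)$ on the $i$th factor, for $i\geq1$. Then $y$ and $\cone(u)$ have the same support on every finite subgroup.

Suppose that $u^N$ annihilates $\cone(u^i)$ over $C_p$, with $N<i$. Then $u^N$ factors through $\omega^{\otimes(N-i)}$, which gives a quasi-isomorphism $\omega^{\otimes(i-N)}\to\unit$. This splits $u^{i-N}$, and forces it to be invertible since $\End(\omega^{\otimes(i-N)})=\F_p$. That contradicts $\Psi^{C_p}(u)=0$. Thus no power of $u$ annihilates $y$, and $y$ is not in the thick tensor ideal generated by $\cone(u)$.
\end{example}

\begin{example}[Without (H1)]
Let $G=\bigoplus_\N\Z$ and $R=\Q$. The left-hand side of Theorem \ref{intro:set} is a point. The category $\K(G;\Q)$ consists of the local systems of perfect complexes on $BG$, and the graded endomorphism ring of its unit is $H^\bullet(G;\Q)$. Let $e_i$ be the coordinate functions. The alternating form $f=\sum_ie_{2i}\wedge e_{2i+1}$ defines a class of degree two, whose $m$th power restricts nontrivially to $\Z^{2m}$. So $f$ is neither nilpotent nor invertible. Hence $Z(f)$ is a nonempty proper subset, and the spectrum has more than one point.
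\end{example}

\begin{example}[Without (H2)]
Let $G=\bigcup_n\mathrm{GL}_n(\F_2)$ and $R=\F_2$. This group is countable and locally finite, so it acts on a tree with finite stabilizers and satisfies (H1). It is infinite and simple, and its mod $2$ cohomology vanishes in positive degrees \cite{Qui72}.

An object of $\hK(G;\F_2)$ has an underlying local system of perfect complexes on $BG$. The group acts trivially on its homology, by simplicity. The local system is then a sum of shifts of the unit, by the vanishing of cohomology. For $C_2\leq G$, both points of the cohomological open of $C_2$ therefore have the same image. One is interior and the other comes from the trivial subgroup, so injectivity fails in Theorem \ref{intro:set}.
\end{example}

\begin{example}[Without (H3)]
Let $R=\F_p$. The group $\Z_p$ is torsion-free, but its spectrum is infinite. Indeed, inflation is fully faithful, so this spectrum surjects onto the $2n+1$ points of $\Spc(\K(C_{p^n};\F_p))$ for every $n$. Thus Theorem \ref{intro:set} fails.

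One might hope instead that every compatible family of supports on compact open subgroups is realized by a dualizable object. This fails too, even for a cocompact action on a tree. Let $U=\Z_p^2$, with subgroups $U_1=p\Z_p\times\Z_p$ and $U_2=\Z_p\times p\Z_p$. Form the HNN extension
\[
G=\langle U,t\mid tvt^{-1}=pv\text{ for }v\in U_1\rangle,
\]
with $U$ open. The module $z=\F_p(U/U_1)\oplus\F_p(U/U_2)$ has full support on both edge groups $U_1$ and $pU_1$. So $\supp(z)$ defines a compatible family of supports.

Suppose that $x\in\hK(G;\F_p)$ satisfies $\supp(\Res_Ux)=\supp(z)$. The object $\Res_{U_1}x$ is isomorphic to its pullback along multiplication by $p$, and it is inflated from a finite quotient. It is therefore a sum of shifts of $\unit$. Put $E=U/pU$ and $E_i=U_i/pU$. Let $y=\Psi^{pU}(\Res_Ux)\in\K(E;\F_p)$, computed on a finite quotient of $U$.

The object $\Res_{E_1}y$ is again a sum of shifts of $\unit$, so $y^{E_1}\to y$ is a quasi-isomorphism. In the derived category, $y$ is thus inflated from $E/E_1\cong C_p$. Its cohomological support is then empty, one line, or the whole plane. But this support must agree with that of $\F_p(E/E_1)\oplus\F_p(E/E_2)$, which is the union of two lines. Hence no such $x$ exists.
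\end{example}

\end{document}
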